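\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\overline{\operatorname{NE}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Vanishing for Fano threefolds via pencils]{A short proof of Kawamata--Viehweg type vanishing for smooth Fano threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kawakami's vanishing theorem for smooth Fano threefolds, valid in every positive characteristic. The main observation is that one pencil of numerically anti-canonical divisors forces $H^1(X,\sO_X)=H^2(X,\sO_X)=0$.
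\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, the basic cohomological properties of Fano varieties come from the Kodaira and Kawamata--Viehweg vanishing theorems. In positive characteristic these theorems are false \cite{Ray78}, even for smooth Fano varieties (see \cite{Tot19}). For smooth Fano threefolds, Kawakami \cite[Theorem 1.1]{Kaw21}, building on work of Shepherd-Barron \cite{SB97}, found a substitute. This paper gives a simpler proof of his theorem, in the following form.

\begin{thm}[Theorem \ref{BV} and Corollary \ref{KV}]\label{main}
Let $k$ be an algebraically closed field of characteristic $p>0$. The following hold for every Cartier divisor $D$ on a smooth Fano threefold $X$ over $k$.
\begin{enumerate}
\item If $\sO_X(D)\subset\Omega_X$, then $D$ is not pseudo-effective. In particular, $\kappa(X,D)=-\infty$.
\item If $D$ is nef and $\nu(X,D)>1$, then $H^1(X,\sO_X(-D))=0$.
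\end{enumerate}
\end{thm}

First, we consider Picard rank one, where the difficulty lies. The existing proof rests on Shepherd-Barron's corrected argument, which occupies the appendix of \cite{Kaw21}. It treats $p=2$ and $p=3$ separately. In each case it builds a tower of inseparable covers, normalizes, keeps track of conductors, applies adjunction to a divisor on a cover, and studies the minimal resolution of that divisor.

We replace this analysis with two short arguments. If a divisor $M\equiv-K_X$ moves in a pencil, then a cycle of inequalities shows that every nonzero section of $M$ induces an isomorphism $H^1(X,\sO_X(-M))\to H^1(X,\sO_X)$. A pencil of square matrices of positive size has a singular member, so both spaces vanish (Proposition \ref{criterion}). To find $M$, we observe that if $|-K_X|$ is too small, then Riemann--Roch produces two twisted exact one-forms. Bend-and-break forces them to be proportional over $k(X)$, and their ratio is the required pencil (Proposition \ref{pencil}). Inseparable covers enter only through one numerical inequality, Lemma \ref{cover}. We never normalize them, compute their cohomology, or study surfaces on them.

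Next, we consider higher Picard rank. As in \cite{Kaw21}, the argument of Mori--Mukai \cite{MM83} reduces the problem to conic bundles. The existing proof then uses the Mori--Saito classification of Fano threefolds with wild conic bundle structures \cite{MS03} and a theorem on separable rational connectedness of fibrations. It also uses a positivity theorem of Ejiri \cite{Eji19}, which Tanaka substituted for a reference containing a gap \cite[Lemma 2.3 and Remark 2.5]{TanI}. We replace these three inputs with a calculation on the equation of the conic bundle.

Finally, we comment on other work. The use of inseparable covers and bend-and-break is due to Ekedahl \cite{Eke88} and Koll\'ar \cite[II.6]{Kol96}, and Shepherd-Barron combined it with Riemann--Roch and $\chi(\sO_X)>0$. The deduction of (1) from $H^0(X,\Omega_X)=0$, and of (2) from (1), follows the plan of \cite{Kaw21}. Kawakami--Tanaka have since proved Akizuki--Nakano vanishing for smooth Fano threefolds \cite{KT}, using a classification which depends on Theorem \ref{main}. They have also extended (2) to klt threefolds with $-K_X$ nef when $p>5$ \cite{KT26}. In dimension four, (1) fails by an example of Waldron--Witaszek \cite{WW26}. The results of \cite{Kaw21} on del Pezzo surfaces and fibrations are independent of Theorem \ref{main}, and we do not discuss them.

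\begin{notation}
Varieties are integral and defined over an algebraically closed field $k$ of characteristic $p>0$. For a divisor $D$ on a smooth projective variety $X$, we write $h^i(D)=\dim H^i(X,\sO_X(D))$ and $\chi(D)=\chi(\sO_X(D))$. Numerical equivalence is denoted by $\equiv$, the Picard rank by $\rho(X)$, and the absolute Frobenius by $F$. Projective bundles parametrize rank one quotients. On a smooth Fano threefold $X$, we always put $H:=-K_X$.
\end{notation}

\section{Preliminaries}

This section collects standard facts, with proofs in the form we need. Throughout it, $X$ is a smooth Fano threefold.

\begin{defn}
A divisor $D$ on $X$ is \emph{pseudo-effective} if its numerical class is a limit of classes of effective $\mathbb{Q}$-divisors. This holds if the \emph{Iitaka dimension} $\kappa(X,D)$ is not $-\infty$, that is, if $h^0(mD)>0$ for some $m>0$. It also holds if $D$ is nef. For nef $D$, the \emph{numerical dimension} $\nu(X,D)$ is the largest $m$ with $D^m\not\equiv0$. Thus $\nu(X,D)>1$ if and only if $D^2\cdot A>0$ for every ample $A$.
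\end{defn}

\begin{lem}[{cf.~\cite[proof of Theorem 3.5]{Kaw21}}]\label{RR}
We have $h^1(\sO_X)\leq h^2(\sO_X)$. If $D\equiv aH$ with $a\geq0$, then $\chi(D)\geq1$. Moreover, $\chi(H)\geq4$.
\end{lem}
\begin{proof}
Since $X$ is rationally chain connected \cite[V.2.13]{Kol96}, its Albanese variety is trivial, so its Picard scheme has dimension zero. Deformations of a line bundle have tangent space $H^1(X,\sO_X)$ and obstructions in $H^2(X,\sO_X)$, so this dimension is at least $h^1(\sO_X)-h^2(\sO_X)$. This proves the first assertion. As $h^3(\sO_X)=h^0(K_X)=0$, we get $\chi(\sO_X)\geq1$. The rest follows from the Riemann--Roch formula, which by $H\cdot c_2(X)=24\chi(\sO_X)$ reads
\[
\chi(D)=\tfrac{1}{12}a(a+1)(2a+1)H^3+(2a+1)\chi(\sO_X).\qedhere
\]
\end{proof}

By Serre duality and Serre vanishing, $h^1(-mA)=0$ for $A$ ample and $m\gg0$. This gives a variant of Ramanujam's connectedness lemma.

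\begin{lem}[{cf.~\cite{Mum67}, \cite{Ram72}}]\label{mult}
Let $A$ be an ample divisor, $0\neq s\in H^0(X,\sO_X(A))$, and $T$ a divisor with $T\equiv0$. Then the kernel of
\[
s\colon H^1(X,\sO_X(T-A))\to H^1(X,\sO_X(T))
\]
has dimension at most $1-h^0(T)$. In particular, the map is injective for $T=0$.
\end{lem}
\begin{proof}
We may take $A$ to be the divisor of $s$. Since $h^0(T-A)=0$, the kernel has dimension $h^0(A,\sO_A(T))-h^0(T)$. For $q=p^e$, the $q$-th power map
\[
H^0(A,\sO_A(T))\to H^0(qA,\sO_{qA}(qT))
\]
is semilinear. It is injective, because $s^q\mid g^q$ implies $s\mid g$ in a regular local ring. For $q\gg0$ we have $h^1(q(T-A))=0$, so the target is a quotient of $H^0(X,\sO_X(qT))$. The latter has dimension at most one because $T\equiv0$.
\end{proof}

Let $B_X:=F_*\sO_X/\sO_X$. This sheaf is locally free, and the differential embeds it in $F_*\Omega_X$. For any divisor $D$, the exact sequence
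\[
0\to\sO_X(-D)\to F_*\sO_X(-pD)\to B_X(-D)\to0
\]
gives
\begin{equation}\label{frob}
h^1(-D)-h^1(-pD)\leq h^0(B_X(-D))\leq h^0(\Omega_X(-pD)).
\end{equation}
We put $\KK:=k(X)$ and identify the generic stalk of $B_X(-D)$ with $\KK^{1/p}/\KK$.

\begin{lem}[{cf.~\cite{Eke88}, \cite[II.6]{Kol96}}]\label{cover}
Let $A$ be an ample divisor, and let $\eta_1,\dots,\eta_r\in H^0(X,B_X(-A))$ be represented by $t_1,\dots,t_r\in\KK^{1/p}$. Suppose that $[\KK(t_1,\dots,t_r):\KK]=p^r$. Then there is a curve $C\subset X$ with
\[
(H+r(p-1)A)\cdot C\leq4.
\]
\end{lem}

For $r=1$, the hypothesis says that $\eta_1\neq0$. For $r=p=2$, it says that $\eta_1,\eta_2$ are linearly independent over $\KK$, since $\KK(t_1)=\KK+\KK t_1$.

\begin{proof}
View $\eta_i$ as a map $\sO_X(A)\to\sO_X^{1/p}/\sO_X$, and lift the image of a local generator to $t\in\sO_X^{1/p}$. Another choice replaces $t$ by $ut+v$, where $u$ is the unit relating the generators and $v\in\sO_X$. Hence the equations $z^p=t^p$ define a divisor $Y_i$ in an $\mathbb{A}^1$-bundle over $X$ with coordinate changes $z\mapsto uz+v$. It is finite and flat over $X$, with generic fiber $\operatorname{Spec}\KK(t_i)$. Under a coordinate change, the relative form $dz$ is multiplied by $u$ and the equation by $u^p$. By adjunction, $\omega_{Y_i/X}$ is the pullback of $\sO_X((1-p)A)$.

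The scheme $Y:=Y_1\times_X\dots\times_XY_r$ is a local complete intersection, finite and flat over $X$. Its generic fiber is the spectrum of a field, so $Y$ is integral. Also, $-K_Y$ is the pullback of $H+r(p-1)A$. We now use bend-and-break \cite[II.5.14 and II.5.15]{Kol96}: a projective local complete intersection variety $Y$, normal or not, with $-K_Y$ ample contains a rational curve of anti-canonical degree at most $\dim Y+1$. We take $C$ to be the image of this curve.
\end{proof}

\begin{lem}[{cf.~\cite[Proposition 4.3]{GK03}}]\label{forms}
If $h^1(\sO_X)=h^2(\sO_X)=0$ and $\Pic(X)$ is torsion-free, then $H^0(X,\Omega_X)=0$.
\end{lem}
\begin{proof}
The first hypothesis gives $H^0(X,B_X)=H^1(X,B_X)=0$. Let $Z_X\subset F_*\Omega_X$ be the sheaf of closed forms. The Cartier operator $\mathcal{C}\colon Z_X\to\Omega_X$ is surjective with kernel $B_X$, so it is bijective on global sections. Comparing dimensions, we see that all global one-forms are closed. Thus $\mathcal{C}$ is a $p^{-1}$-linear automorphism of $H^0(X,\Omega_X)$, and this space is spanned by its fixed vectors. The exact sequence of \'etale sheaves
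\[
1\to\sO_X^\times\xrightarrow{\,p\,}\sO_X^\times\xrightarrow{d\log}Z_X\xrightarrow{\mathcal{C}-1}\Omega_X
\]
\cite[III.4.14]{Mil80} identifies the fixed vectors with $\Pic(X)[p]=0$.
\end{proof}

\section{Vanishing for smooth Fano threefolds of Picard rank one}

In this section, we prove Theorem \ref{main} (1) for $\rho(X)=1$. We begin with a criterion which holds for every Picard rank.

\begin{prop}\label{criterion}
Let $X$ be a smooth Fano threefold. If there is a divisor $M\equiv H$ with $h^0(M)\geq2$, then $h^1(\sO_X)=h^2(\sO_X)=0$.
\end{prop}
\begin{proof}
Put $T:=K_X+M\equiv0$. With the equalities given by Serre duality, we have
\begin{align*}
h^1(\sO_X)&\leq h^2(\sO_X)=h^1(T-M)&&\text{by Lemma \ref{RR}}\\
&\leq1-h^0(T)+h^1(T)&&\text{by Lemma \ref{mult}}\\
&\leq h^2(T)=h^1(-M)&&\text{since $\chi(T)\geq1$}\\
&\leq h^1(\sO_X)&&\text{by Lemma \ref{mult}.}
\end{align*}
So all these numbers have the same value $n$. By Lemma \ref{mult}, every nonzero section of $\sO_X(M)$ induces an isomorphism $H^1(X,\sO_X(-M))\to H^1(X,\sO_X)$. For two linearly independent sections $s_1,s_2$, the determinant of the map induced by $\lambda s_1+\mu s_2$ is therefore a form of degree $n$ in $(\lambda,\mu)$ with no zero on $\PP^1_k$. Hence $n=0$.
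\end{proof}

\begin{prop}\label{pencil}
Let $X$ be a smooth Fano threefold with $\rho(X)=1$. Then there is a divisor $M\equiv H$ with $h^0(M)\geq2$.
\end{prop}
\begin{proof}
We may assume that $h^0(H)\leq1$. Then $\chi(H)\geq4$, Serre duality and \eqref{frob} give
\[
3\leq h^2(H)=h^1(-2H)\leq\sum_{e\geq0}h^0(B_X(-2p^eH)).
\]
If the $e$-th summand is nonzero, Lemma \ref{cover} gives a curve $C$ with
\[
(1+2p^e(p-1))\,H\cdot C\leq4.
\]
This forces $p=2$, $e=0$ and $H\cdot C=1$. In particular, there are $k$-linearly independent sections $\eta_1,\eta_2\in H^0(X,B_X(-2H))$.

If they were independent over $\KK$, Lemma \ref{cover} with $r=2$ would give a curve $C'$ with $5H\cdot C'\leq4$. Hence $\eta_2=\varphi\eta_1$ for a nonconstant $\varphi\in\KK$. Let $M$ be the divisor of poles of $\varphi$, so that $h^0(M)\geq2$. We have $M\equiv aH$, where $a=M\cdot C$ is a positive integer. Since $B_X$ is locally free and $\varphi\eta_1$ is regular, $\eta_1$ is a section of $B_X(-2H-M)$. Lemma \ref{cover} with $A=2H+M$ and $r=1$ now gives $3+a\leq4$. Thus $M\equiv H$.
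\end{proof}

\begin{cor}\label{rankone}
Let $X$ be a smooth Fano threefold with $\rho(X)=1$. Then $H^0(X,\Omega_X(-D))=0$ for every pseudo-effective divisor $D$.
\end{cor}
\begin{proof}
By the two propositions, $h^1(\sO_X)=h^2(\sO_X)=0$. Let $D\equiv aH$ with $a\geq0$. If $h^0(D+H)>0$, then Lemma \ref{mult} gives $h^2(D)=h^1(-D-H)=0$, and so $h^0(D)\geq\chi(D)>0$. Since $h^0(D+jH)>0$ for $j\gg0$, descending induction on $j$ shows that $h^0(D)>0$ for every such $D$.

The case $a=0$ shows that $\Pic(X)$ is torsion-free, so $H^0(X,\Omega_X)=0$ by Lemma \ref{forms}. A nonzero section of $\sO_X(D)$ embeds $H^0(X,\Omega_X(-D))$ in this space.
\end{proof}

\section{Vanishing for smooth Fano threefolds of arbitrary Picard rank}

In this section, we reduce the remaining cases to conic bundles and complete the proof of Theorem \ref{main}.

\begin{defn}[{\cite{MM83}}]
A smooth Fano threefold is \emph{primitive} if it cannot be obtained by blowing up a smooth curve on another smooth Fano threefold.
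\end{defn}

We use the following description of extremal rays, valid in all characteristics (\cite[Theorem 1.2]{Mor82}, \cite[Main Theorem 1.1]{Kol91}). For a smooth Fano threefold $X$, the cone $\NE(X)$ is spanned by finitely many classes of curves. Each extremal ray $R$ has a contraction $\varphi\colon X\to Y$ onto a normal projective variety, which contracts exactly the curves in $R$.
\begin{itemize}
\item If $\dim Y=3$, then the exceptional locus is a prime divisor $E$ with $E\cdot R<0$, the \emph{exceptional divisor of $R$}. Either $\varphi(E)$ is a point, or $Y$ is smooth and $\varphi$ is the blow-up of a smooth curve.
\item If $\dim Y=2$, then $Y$ is smooth and $\varphi$ is a \emph{conic bundle}: the sheaf $\varphi_*\sO_X(H)$ is locally free of rank three, and $X$ is a flat family of conics in $\PP(\varphi_*\sO_X(H))$.
\end{itemize}
The curves in $R$ cover $E$ if $\dim Y=3$, and cover $X$ otherwise. So a prime divisor is negative on $R$ if and only if it is the exceptional divisor of $R$.

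The next lemma and its proof are those of Mori--Mukai. We include the proof to make clear that it uses no vanishing theorem.

\begin{lem}[{\cite[Section 8]{MM83}, cf.~\cite[Section 4.3]{AT}}]\label{primitive}
Let $X$ be a primitive Fano threefold with $\rho(X)\geq2$. Then some extremal contraction is a conic bundle $f\colon X\to S$, and $S$ has no curve of negative self-intersection.
\end{lem}
\begin{proof}
Let $E$ be the exceptional divisor of a ray $R$ with contraction $\varphi\colon X\to Y$. We claim that every curve on $E$ lies in the cone spanned by the rays with exceptional divisor $E$. This is clear if $\varphi(E)$ is a point. Otherwise $Y$ is smooth and not Fano. By Kleiman's criterion, $-\varphi^*K_Y=H+E$ is non-positive on an extremal ray $R'\neq R$. Then $E\cdot R'<0$, so $E$ is also the exceptional divisor of $R'$. The ruled surface $E$ has Picard rank two, and a curve in $R$ and a curve in $R'$ span the two edges of $\NE(E)$, as each is contracted by a morphism which does not contract the other. The claim follows.

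Thus every curve $C\subset E$ satisfies $E\cdot C<0$, and $E'\cdot C\geq0$ for every prime divisor $E'\neq E$. It follows that distinct exceptional divisors are disjoint, since otherwise they would share a curve. It also follows that every non-birational extremal contraction is finite on $E$.

If all extremal contractions were birational, the sum of the distinct exceptional divisors would be negative on all extremal rays. It would then be effective and anti-ample, which is absurd. So there is a non-birational extremal contraction $f\colon X\to S$, and $\dim S\geq1$ as $\rho(X)\geq2$. Suppose that $\dim S=1$. Then there is no exceptional divisor, since $f$ would be finite on it. The contraction of any other ray is finite on the fibers of $f$, so its image is a surface. Hence we may assume that $\dim S=2$.

Every exceptional divisor now dominates $S$. For a curve $\Gamma\subset S$, no component of $f^*\Gamma$ is therefore exceptional. So $f^*\Gamma$ is nef, and $\Gamma^2\geq0$.
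\end{proof}

In the next proof, the calculation in Case 1 is the usual discriminant formula (see \cite{TanC}). The description of wild conic bundles in Case 2 is in the spirit of \cite{Kol91} and \cite{MS03}.

\begin{prop}\label{conic}
Let $f\colon X\to S$ be as in Lemma \ref{primitive}. Then $H^0(X,\Omega_X(-D))=0$ for every pseudo-effective divisor $D$.
\end{prop}
\begin{proof}
Suppose that $\sO_X(D)\subset\Omega_X$. The surface $S$ is rationally chain connected and has no negative curve. By the description of extremal rays on surfaces,
\begin{equation}\label{base}
\text{if $K_S$ is not nef, then $S\simeq\PP^2$ or $\PP^1\times\PP^1$.}
\end{equation}
Put $\sE:=f_*\sO_X(H)$, and let $\xi$ be the tautological class of $\pi\colon P:=\PP(\sE)\to S$. Then $\xi|_X=H$, and $X\in|2\xi+\pi^*G|$ for a divisor $G$ on $S$. Adjunction gives $c_1(\sE)\equiv-K_S-G$. For an ample divisor $A$ on $S$, we obtain
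\begin{equation}\label{degree}
0<H^2\cdot f^*A=(2c_1(\sE)+G)\cdot A=-(2K_S+G)\cdot A.
\end{equation}
The generic fiber of $f$ is a regular conic. It is not geometrically a pair of distinct lines: its non-smooth subscheme would then be a rational point, and a regular rational point is smooth. Hence $f$ has smooth generic fiber or is nowhere smooth.

\medskip
\noindent\emph{Case 1: the generic fiber is smooth.}
The half-discriminant of a ternary quadratic form detects smoothness in every characteristic. For the equation of $X$, it is a nonzero section of $(\det\sE)^{\otimes2}\otimes\sO_S(3G)$, so $(G-2K_S)\cdot A\geq0$. Adding \eqref{degree}, we get $K_S\cdot A<0$, and \eqref{base} applies.

Every conic $Q$ has $h^0(\sO_Q)=1$ and $h^1(\sO_Q)=0$, and numerically trivial line bundles on $Q$ are trivial. By cohomology and base change, $Rf_*\sO_X=\sO_S$, and every line bundle of degree zero on the ray of $f$ comes from $S$. Thus $h^1(\sO_X)=h^2(\sO_X)=0$ and $\Pic(X)$ is torsion-free. Lemma \ref{forms} gives $H^0(X,\Omega_X)=0$.

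For a general fiber $\ell\simeq\PP^1$, the bundle $\Omega_X|_\ell$ is an extension of $\sO_\ell(-2)$ by $\sO_\ell^{\oplus2}$, so $D\cdot\ell\leq0$. As $D$ is pseudo-effective, $D\cdot\ell=0$ and $D\sim f^*D_S$ for some $D_S$. For every nef divisor $A'$ on $S$, we have $2D_S\cdot A'=D\cdot f^*A'\cdot H\geq0$. On $\PP^2$ and $\PP^1\times\PP^1$, this implies that $\sO_S(D_S)$ has a nonzero section. Then so does $\Omega_X$, a contradiction.

\medskip
\noindent\emph{Case 2: $f$ is nowhere smooth.}
Put $L:=2H+f^*G$, so that $\sO_X(-L)$ is the conormal bundle of $X$ in $P$. It is a subbundle of $\Omega_P|_X$ because $X$ is smooth. Its map to $\Omega_{P/S}|_X$ is zero because $f$ is nowhere smooth. With $N:=L+f^*K_S$, we get exact sequences
\begin{gather}
0\to\sO_X(-L)\to f^*\Omega_S\to\sO_X(N)\to0,\label{wildone}\\
0\to\sO_X(N)\to\Omega_X\to\Omega_{P/S}|_X\to0.\label{wildtwo}
\end{gather}
By \eqref{wildone}, $L\cdot N=-f^*c_2(\Omega_S)$. Using \eqref{degree}, we find
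\[
0=L\cdot N\cdot f^*A=4H^2\cdot f^*A+4(2G+K_S)\cdot A=4(G-K_S)\cdot A.
\]
So \eqref{degree} gives $K_S\cdot A<0$, and \eqref{base} applies again.

Each reduced fiber $\ell$ is a line, with $D\cdot\ell\geq0$ and $\Omega_{P/S}|_\ell\simeq\sO_\ell(-1)\oplus\sO_\ell(-2)$. Hence $\sO_X(D)\to\Omega_{P/S}|_X$ is zero. By \eqref{wildtwo}, $\sO_X(D)\subset\sO_X(N)$, so $N$ is pseudo-effective.

The quotient in \eqref{wildone} defines an $S$-morphism $g\colon X\to\PP(\Omega_S)$ with $g^*\zeta=N$, where $\zeta$ is the tautological class. It is finite and surjective since $N\cdot\ell=2$. Thus $\zeta=g_*N/\deg g$ is pseudo-effective. Now let $\Gamma$ run over the lines on $\PP^2$, or the smooth plane sections of the quadric $\PP^1\times\PP^1$. The quotient $\Omega_S|_\Gamma\to\omega_\Gamma$ lifts $\Gamma$ to a curve of $\zeta$-degree $-2$ in $\PP(\Omega_S)$. This family of curves covers a dense subset, since a general tangent direction of $S$ is tangent to some $\Gamma$. This contradicts the pseudo-effectivity of $\zeta$.
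\end{proof}

\begin{thm}\label{BV}
If $D$ is a pseudo-effective divisor on a smooth Fano threefold $X$, then $H^0(X,\Omega_X(-D))=0$.
\end{thm}
\begin{proof}
We use induction on $\rho(X)$. By Corollary \ref{rankone} and Proposition \ref{conic}, we may assume that there is a blow-up $\varphi\colon X\to Y$ of a smooth curve $\Gamma$ on a smooth Fano threefold $Y$. The divisor $\varphi_*D$ is pseudo-effective. A section of $\Omega_X(-D)$ gives a section of $\Omega_Y(-\varphi_*D)$ on $Y\setminus\Gamma$. It extends to $Y$, as $\Gamma$ has codimension two, and so it vanishes by induction.
\end{proof}

\begin{cor}\label{KV}
If $D$ is a nef divisor with $\nu(X,D)>1$ on a smooth Fano threefold $X$, then $H^1(X,\sO_X(-D))=0$.
\end{cor}
\begin{proof}
By Theorem \ref{BV} and \eqref{frob}, we have $h^1(-D)\leq h^1(-qD)$ for every $q=p^e$. This proves the assertion for ample $D$. In general, take a smooth very ample surface $V\subset X$. The ample case gives $h^1(-qD-V)=0$, and hence
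\[
h^1(-D)\leq h^1(-qD)\leq h^1(V,\sO_V(-qD)).
\]
The divisor $D|_V$ is nef and big. For any nef and big divisor $L$ on a smooth projective surface $V$, one has $H^1(V,\sO_V(-mL))=0$ for $m\gg0$ (\cite{Szp79}, see also \cite[Theorem 2.11]{Tan15}). So the right-hand side is zero for $q\gg0$.
\end{proof}

\end{document}
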